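# Expansions of w-Tangled Foams and the Kashiwara–Vergne Problem, via Euler's Beta Integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Natan and Dancso proved that w-tangled foams have homomorphic expansions, and that these correspond bijectively to solutions of the Kashiwara–Vergne (KV) equations. We give a short self-contained proof of both statements, with and without wens. The bijection rests on one lemma about exchanging adjacent legs in an arrow diagram. We do not assume that the KV equations can be solved: we solve them using one ordinary differential equation and two integrations by parts.

## 1. Introduction

### 1.1. Motivation

The main theorem of [BND] identifies well-behaved universal finite type invariants of w-tangled foams with solutions of the Kashiwara–Vergne problem [KV], in the form given to it by Alekseev and Torossian [AT]. The existing proof has two expensive parts.

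The first is the structure theory of arrow diagrams. It passes through Jacobi diagrams, a bracket-rise theorem, a diagrammatic PBW theorem and the Milnor–Moore theorem. It then fixes the value of a crossing by a case analysis of the Yang–Baxter equation.

The second is the solvability of the KV equations, which [BND] quotes. The known proofs use deformation quantization [AM], Drinfel'd associators together with a cohomology computation [AT, AET], or formality of the Goldman–Turaev Lie bialgebra [AN, AKKN2]. A recent route goes through the double shuffle relations and mould calculus [KM].

Our proof uses none of these results. Its prerequisites are elementary facts about free Lie algebras, the local solutions of a differential equation at a simple pole, and Euler's product for the sine.

### 1.2. Overview

We prove the following two results of [BND], stated precisely in Theorem 4.1.

1. Orientable w-foams have group-like homomorphic expansions. The v-small ones are in bijection with KV solutions.
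2. The same holds for w-foams with wens. Here the v-small expansions with trivial wen value are in bijection with KV solutions whose Duflo function is even.

The further theorem of [BND] on compatibility with knotted trivalent graphs is not treated.

There are three simplifications. A wheel is *defined* as a cycle of ordinary arrows, so diagrams with internal vertices are never needed. The value of a crossing is read off from the cap and vertex relations. Finally, the Jacobian in the second KV equation is recognized as a noncommutative beta integral, and is evaluated by Euler's recursion.

Section 2 gives the definitions. Section 3 analyses arrow diagrams, Section 4 proves the bijection, and Section 5 proves existence. Section 6 explains a convention about caps that result 1 requires.

### 1.3. Credit

The reduction to the equations (R4), (U) and (C), the maps $u$ and $l$, and the bijection itself are from [BND], up to strand numbering and the sign convention for wheels. The interpretation of arrow diagrams by Lie algebras and differential operators is from [WKO1, BN].

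The series $\Theta$ of Section 5 is Drinfel'd's KZ associator [Dr], up to conventions, but we use none of the associator axioms. The KV solution built from it is essentially that of [AET]; see also [AN]. Its Duflo function was computed in [AET]. For the Jacobian of a general automorphism see [AKKN1]. The linearization and averaging in Section 5.4 are from [KV, AM, AT].

Determinants of period integrals were evaluated as products of Gamma functions in [Va], and by difference equations in [LS]. Proposition 5.2 is an instance of that idea. I have not seen it applied to the KV equations before.

## 2. Foams, Expansions, and the KV Equations

> **Section Summary.** We recall the objects of [BND] in the language of Gauss diagrams, and the equations of [AT].

Vector spaces are over $\mathbb Q$ unless stated otherwise, and are completed by degree.

### 2.1. w-Tangled foams

A *skeleton* is a finite graph with oriented edges, circles allowed. Its univalent vertices are labelled *ends* or *caps*. Each remaining vertex is trivalent, with a *stem* $s$, an *inner leg* $1$, an *outer leg* $2$, and a sign recording their cyclic order. (Numbering the inner leg first removes a transposition from the formulas of [BND].) Edges may carry marks called *wens*.

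A *foam diagram* is a skeleton with finitely many *crossings*. A crossing is a signed arrow $\sigma_{ij}^{\pm1}$ with its tail on the over strand $i$ and its head on the under strand $j$. Disjoint union and gluing of ends make these diagrams a circuit algebra.

Products are read from left to right along the strands. Let $Y$ be the positive vertex whose legs merge into its stem, and $Y'$ the negative vertex whose stem splits into its legs. Every vertex comes from one of these by a unique set of orientation switches. Switching one strand of a crossing changes the sign of the crossing.

The *orientable foams* $wTF^o$ are the diagrams without wens, modulo the following local relations and their images under orientation switches.

- **R1$^s$:** a crossing whose two ends are adjacent may be reversed, keeping its sign.
- **R2, R3:** $\sigma_{12}\sigma_{12}^{-1}=1$ and $\sigma_{12}\sigma_{13}\sigma_{23}=\sigma_{23}\sigma_{13}\sigma_{12}$.
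- **OC:** $\sigma_{12}\sigma_{13}=\sigma_{13}\sigma_{12}$.
- **R4, over:** $Y\sigma_{0s}=\sigma_{01}\sigma_{02}Y$ and $\sigma_{0s}Y'=Y'\sigma_{01}\sigma_{02}$.
- **R4, under:** $Y\sigma_{s0}=\sigma_{10}\sigma_{20}Y$ and $\sigma_{s0}Y'=Y'\sigma_{10}\sigma_{20}$.
- **CP:** a crossing whose head is next to a cap may be erased.

In $wTF$ wens are allowed, and there are four more relations.

- **W$^2$:** two adjacent wens cancel.
- **CW:** a wen next to a cap may be erased.
- **FR:** a wen passes a head freely, and passes a tail by changing the sign of that crossing.
- **TV:** three wens around a vertex may be erased if the sign of the vertex is changed.

The auxiliary operations are orientation switch $S_e$, deletion $d_e$ of a long strand, and unzip $u_e$. To unzip a stem $e$, first clear it using R4 and the wen relations. *Edge unzip* then replaces $YY'$ by two parallel strands. *Disc unzip* replaces a $Y$ with capped stem by two capped strands. Both are also allowed with all orientations reversed.

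Finally, $wTF^o$ has the operation of *wenjugation*, which changes the signs of all crossings and vertices. We impose it on foams without caps; see Section 6.

### 2.2. Arrow diagrams and expansions

The space $\mathcal A=\mathcal A^{sw}$ is spanned by skeleta with unsigned arrows $a_{ij}$, graded by the number of arrows. Its relations are the following.

- **TC, 4T:** $[a_{01},a_{02}]=0$ and $[a_{01}+a_{02},a_{12}]=0$.
- **RI:** a *short* arrow, meaning one with adjacent ends, may be reversed.
- **VI:** at $Y$ or $Y'$, an arrow end on the stem equals the sum of its placements on the two legs.
- **CP:** a diagram with a head next to a cap is zero.
- The wen relations, where passing a tail now costs a factor $-1$.

The operation $S_e$ multiplies by $-1$ for each arrow end on $e$, and $d_e$ kills diagrams with an arrow end on $e$. Unzip sums over all lifts of the arrow ends to the two new strands. We denote such doubling by a superscript $(12)$. Wenjugation acts on arrows by $T\mapsto\overline T=(-1)^{\deg T}T$. The coproduct $\Delta$ sums over all ways to divide the arrows between two copies of the skeleton.

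On $n$ parallel strands we get a bialgebra $\mathcal A(\uparrow_n)$. Its *adjoint* $T\mapsto T^*$ is the anti-automorphism that reverses the order along every strand and multiplies by $(-1)^{\deg T}$. Doubling respects TC, 4T and RI, so VI identifies the diagrams on $Y$, or on $Y'$, with $\mathcal A(\uparrow_2)$.

We will only need to distinguish diagrams on wen-free forests with an end in each component. There the wen relations cause no extra identifications. Indeed, choose an end in each component, erase all wens, restore the vertex signs, and multiply by $-1$ for each tail separated from the chosen end by an odd number of wens. This map respects all the relations.

A *homomorphic expansion* $Z$ is a circuit algebra map from foams to $\mathcal A$ that commutes with the auxiliary operations, sends each foam to its skeleton in degree $0$, and satisfies $Z(\sigma_{12})=1+a_{12}+\cdots$. These conditions make $\operatorname{gr}Z$ a left inverse to the surjection $a\mapsto\sigma-1$ from $\mathcal A$ to the associated graded structure of foams. So the existence of $Z$ also identifies that structure with $\mathcal A$.

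Write $R$, $V$, $C$ and $W$ for the values of $\sigma_{12}$, of $Y$, of a cap at the terminal end of a strand, and of the wen. The expansion is *group-like* if its values on the generators are. It is *v-small* if $\log V$ contains no short arrow in degree $1$.

### 2.3. The Alekseev–Torossian spaces

Let $\mathfrak{lie}_n\subset\mathrm{Ass}_n$ be the free Lie and associative algebras on $x_1,\dots,x_n$. Define $\partial_k$ by $g=g(0)+\sum_k(\partial_kg)x_k$. Let $\mathfrak{tr}_n$ be the space of cyclic words modulo those of length at most $1$, with projection $\operatorname{tr}\colon\mathrm{Ass}_n\to\mathfrak{tr}_n$. Note that $\operatorname{tr}$ kills $\mathfrak{lie}_n$.

A tuple $D=(\ell_1,\dots,\ell_n)$ of Lie series acts as the derivation $x_k\mapsto[x_k,\ell_k]$. The tuples in which no $\ell_k$ has an $x_k$ term act faithfully and form the Lie algebra $\mathfrak{tder}_n$. The group $\mathrm{TAut}_n=\exp\mathfrak{tder}_n$ consists of the automorphisms that conjugate each $x_k$ by some element of $\exp\mathfrak{lie}_n$ [AET, §1.1]. Put
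$$\operatorname{div}D=\sum_k\operatorname{tr}(x_k\partial_k\ell_k),\qquad j(e^D)=\int_0^1e^{tD}\operatorname{div}D\,dt .$$

For $n=2$ write $x,y$ for the generators and $z=\log(e^xe^y)$. A *KV solution* is a pair $F\in\mathrm{TAut}_2$, $f\in s^2\mathbb Q[[s]]$ with
$$F(x+y)=z,\qquad j(F)=\tilde\delta f:=\operatorname{tr}\big(f(x)+f(y)-f(z)\big).\tag{KV}$$
The series $f$ is the *Duflo function*. Discarding cyclic words of length $1$ loses nothing, since both sides of the second equation vanish in that degree. A linear term in $f$ would not affect $\tilde\delta f$, so it is omitted.

## 3. Trees and Wheels

> **Section Summary.** We build trees and wheels from ordinary arrows. An exchange lemma shows that they span the primitives, and an action by differential operators shows that they are independent.

We will use *head invariance*: for any diagram $T$ on strands $1,\dots,n$,
$$[a_{01}+\dots+a_{0n},\,T]=0.\tag{1}$$
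To see this, move the head of the extra arrow past the arrow ends of $T$ one at a time. The two ends of each arrow of $T$ together contribute one 4T relation.

### 3.1. The exchange lemma

For a multilinear Lie polynomial $\ell(x_1,\dots,x_m)$, the *tree* $\langle\ell\rangle_q$ is $\ell(a_{1q},\dots,a_{mq})$, on $m+1$ distinct strands. We call these strands its *legs*. Strand $q$ is its *head* and the others are its *tails*.

The *wheel* $w(x_1\cdots x_m)$ lives on $m$ strands. It has one arrow from strand $i+1$ to strand $i$ for each $i$ modulo $m$. On each strand we take the commutator "head then tail, minus tail then head". We call all $m$ legs of a wheel *tails*. A wheel is cyclically invariant by construction, and $w(x_1)=0$ by RI.

A *superposition* is obtained from several trees and wheels by concatenating their legs, in any order, into strands. Every diagram on $\uparrow_n$ is a superposition of one-arrow trees.

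**Lemma 3.1.** *Concatenate two legs in both orders and subtract. The result is:*

- (a) *for the heads of $\langle\ell\rangle$ and $\langle\ell'\rangle$, the tree $\langle[\ell,\ell']\rangle$;*
- (b) *for the head of $\langle\ell\rangle$ and the tail $p$ of another tree or wheel, that tree or wheel with $x_p$ replaced by $[x_p,\ell]$;*
- (c) *for the head of $\langle\ell\rangle$ and its own tail $p$, the wheel $w(x_p\partial_p\ell)$;*
- (d) *for any two tails, zero.*

*Proof.* Part (a) is the definition, and (d) for trees is TC.

By TC and 4T, the commutator with $a_{ip}$ acts on polynomials in the arrows $x_k=a_{kq}$ as the derivation that sends $x_p$ to $[x_p,x_i]$ and kills the other letters. By the Jacobi identity, the commutator with $\langle\ell\rangle_p$ therefore acts by $x_p\mapsto[x_p,\ell]$. This is (b) for trees.

For (c), by linearity and renaming we may take $p=1$ and $\ell=[x_2,[x_3,\dots,[x_m,x_1]\dots]]$. Then $\partial_1\ell=x_2\cdots x_m$. By (b),
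$$\langle[x_k,\ell']\rangle_q=[\langle\ell'\rangle_k,\,a_{kq}].$$
Iterating, $\langle\ell\rangle_q$ is the chain of arrows $1\to m\to\dots\to2\to q$, with a head–tail commutator on each intermediate strand. The commutator of legs $q$ and $1$ closes this chain into $w(x_1\cdots x_m)$.

By (c), a wheel can be opened at any one leg, and its other legs become the tails of a tree. To prove (b) and (d) for wheels, open each wheel at a leg not involved in the exchange, apply the tree case, and close it again. The only case with no spare leg is the exchange of the two legs of $w(x_1x_2)$, where (d) is cyclic invariance. ∎

### 3.2. The primitives

Regard a cyclic word $b\in\mathfrak{tr}_n$ as a wheel in $\mathcal A(\uparrow_n)$, with one leg on strand $k$ for each letter $x_k$. By (d), the order of the legs does not matter.

For $D=(\ell_1,\dots,\ell_n)$, form $\ell_k(a_{1q},\dots,a_{nq})$ on an extra strand $q$, attach that strand after strand $k$, and sum over $k$. Call the result $uD$. Attaching $q$ before strand $k$ instead gives $lD$. Lemma 3.1 yields
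$$lD=uD+\operatorname{div}D,\qquad[b,b']=0,\qquad[uD,b]=Db.\tag{2}$$
With $x_k=a_{k0}$ for a further strand $0$, it also yields
$$[uD,x_k]=D(x_k),\qquad[b,x_k]=0.\tag{3}$$
Reversing the order changes the sign of each commutator, so
$$b^*=b,\qquad(uD)^*=-lD.\tag{4}$$
When a strand is doubled, each leg on it becomes the sum of its two placements, since arrow ends on different copies commute.

**Proposition 3.2.** *The primitives of $\mathcal A(\uparrow_n)$ are the elements $b+uD$.*

*Proof.* Let $P$ be the space of these elements. Trees are Lie polynomials in arrows, wheels are differences of concatenated trees, and concatenation commutes with $\Delta$. So $P$ consists of primitives.

By (c) and (d), a single tree or wheel lies in $P$ however its legs are ordered. By (a), (b) and (d), $P$ is a Lie subalgebra. Reordering the legs of any superposition changes it by superpositions with fewer legs. By induction, $P$ generates $\mathcal A(\uparrow_n)$.

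Thus $\mathcal A(\uparrow_n)$ is spanned by symmetrized products of elements of $P$, and hence by powers $p^k$ with $p\in P$. The map "coproduct, then product" multiplies $p^k$ by $2^k$. It multiplies any primitive by $2$, so every primitive lies in $P$. ∎

### 3.3. Independence

**Proposition 3.3.** *Cap some of the $n$ strands, possibly none, at their terminal ends. Then $b+uD$ becomes zero if and only if $b=0$ and $\ell_k=0$ for every uncapped strand $k$. On a single capped strand, the group-like elements are the $e^c$ with $c\in\mathfrak{tr}_1$.*

*Proof.* "If" is CP. In degree $1$ the only relations are RI and CP, and the converse is clear. So let $b+uD$ be homogeneous of degree $m\ge2$.

Let $\mathfrak g$ be a finite-dimensional Lie algebra with $\operatorname{tr}_{\mathfrak g}\operatorname{ad}=0$, with basis $e_\alpha$ and coordinates $\xi^\alpha$. Label each arrow by an index $\alpha$. Let its tail act on polynomial functions on $\mathfrak g$ as multiplication by $\xi^\alpha$, and its head as the vector field $X_\alpha\colon x\mapsto[x,e_\alpha]$. Multiply the operators along each strand and sum over the indices. This gives an operator on $\mathfrak g^n$, which we apply to functions of the uncapped variables.

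The arrow $a_{ik}$ becomes the vector field $x_k\mapsto[x_k,x_i]$, so TC holds and 4T is the Jacobi identity. Both short arrows become zero, as $[x,x]=0$ and $\operatorname{tr}_{\mathfrak g}\operatorname{ad}x=0$. CP holds because $X_\alpha1=0$. The action is therefore well defined.

Since $[X_\alpha,\xi^\beta]=(\operatorname{ad}x)^\beta_\alpha$, a wheel $b$ acts as the function $\operatorname{tr}_{\mathfrak g}b(\operatorname{ad}x_1,\dots,\operatorname{ad}x_n)$. The element $uD$ acts as the vector field $D$.

Suppose $b+uD$ becomes zero. Applying it to $1$ shows that the function of $b$ vanishes. Applying it to the coordinates of an uncapped $x_k$ then gives $[x_k,\ell_k]=0$ on $\mathfrak g$. Taking $\mathfrak g$ free nilpotent of large class, we get $\ell_k=0$.

Next take all $x_i\in\mathfrak{sl}_m$, and subtract the functions of $b$ for $\mathfrak g=\mathfrak{sl}_m\ltimes\mathbb Q^m$ and $\mathfrak g=\mathfrak{sl}_m$. This shows that the matrix trace of $b(x_1,\dots,x_n)$ vanishes. Given a word $x_{i_1}\cdots x_{i_m}$, put $x_i=\sum_{r:\,i_r=i}E_{r,r+1}$, with matrix units indexed modulo $m$. The words of length $m$ with nonzero trace are exactly the rotations of the given word. Hence $b=0$.

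Finally, by Proposition 3.2, (2) and CP, the diagrams on one capped strand are spanned by monomials in the wheels $\operatorname{tr}x^k$, $k\geq2$. Take $\mathfrak g=\mathfrak h\ltimes\mathbb Q^N$, with $\mathfrak h$ the traceless diagonal matrices. The wheels become power sums $p_k$, and $p_2,\dots,p_N$ are algebraically independent on $\mathfrak h$. So this coalgebra is the polynomial coalgebra on the wheels, whose group-like elements are the $e^c$. ∎

## 4. The Homomorphic Expansions

> **Section Summary.** We state the main theorem, determine the crossing, and reduce to three equations for $V$ and $C$. These turn out to be (KV).

**Theorem 4.1** (Bar-Natan–Dancso). *Both $wTF^o$ and $wTF$ have group-like homomorphic expansions. The formulas*
$$R=e^{a_{12}},\qquad V=\exp\tfrac12(uD+lD),\qquad C=\exp\tfrac12\operatorname{tr}f(x)$$
*define bijections*

1. *from KV solutions $(e^D,f)$ to v-small group-like homomorphic expansions of $wTF^o$;*
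2. *from KV solutions with $f$ even to v-small group-like homomorphic expansions of $wTF$ with $W=1$.*

### 4.1. The crossing

**Lemma 4.2.** *The assignment $\sigma^{\pm1}\mapsto e^{\pm a}$ respects R1$^s$, R2, R3, OC, CP and the over R4 relations, whatever the values of the vertices and caps. Every group-like homomorphic expansion has $R=e^{a_{12}}$.*

*Proof.* R2 is clear and OC follows from TC. Since $e^{a_{01}}e^{a_{02}}=e^{a_{01}+a_{02}}$, equation (1) gives R3 and the over R4 relations. It also moves a head past $C$ to the cap, which gives CP.

In R1$^s$, the degree $k$ term on one side is $1/k!$ times $k$ tails followed by $k$ heads. Nest these arrows using TC, and slide the innermost one out using (1). Repeating gives the $k$-th power of a short arrow. The other side gives the same power of the reversed short arrow, and RI applies.

Now suppose $R\ne e^{a_{12}}$, and let $\rho$ be the lowest term of the difference. It is primitive, of degree at least $2$. Both $R$ and $e^{a_{12}}$ satisfy CP, so $\rho$ vanishes when strand $2$ is capped. By Propositions 3.2 and 3.3, $\rho=u(0,\ell)$.

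Both also satisfy the over R4 relation with the same $V$, so $\rho^{0(12)}=\rho^{01}+\rho^{02}$. Comparing trees with head on strand $1$ gives $\ell(x_0,x_1+x_2)=\ell(x_0,x_1)$. Setting $x_1=0$ gives $\ell(x_0,x_2)=\ell(x_0,0)=0$, a contradiction. ∎

### 4.2. The vertex and the cap

**Lemma 4.3.** *Group-like homomorphic expansions of $wTF^o$ correspond bijectively to group-like pairs $(V,C)$ satisfying*
$$Ve^{a_{10}+a_{20}}=e^{a_{10}}e^{a_{20}}V,\tag{R4}$$
$$V^*V=1,\tag{U}$$
$$VC^{(12)}=C^1C^2\quad\text{on two capped strands.}\tag{C}$$
*For $wTF$ with $W=1$, the same holds with the extra equation $\overline C=C$.*

*Proof.* Lemma 4.2 fixes the crossings. Edge unzip is equivalent to $Z(Y')=V^{-1}$. The values of all other vertices and caps are then determined, without ambiguity, by orientation switches. The resulting substitution rule commutes with all $S_e$ and $d_e$, so each remaining condition need only be checked in one orientation.

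The under R4 relations for $Y$ and for $Y'$ both become (R4). Lemma 4.2 covers the other relations of $wTF^o$. Disc unzip is (C).

Wenjugation is respected on crossings because $\overline{e^a}=e^{-a}$. It takes $Y$ to $Y'$ with all three edges reversed. So it is respected on vertices exactly when $\overline V=S_1S_2(V^{-1})$, which is (U).

In $wTF$ with $W=1$, the relations W$^2$ and FR hold automatically. TV gives the same equation $\overline V=S_1S_2(V^{-1})$, and CW gives $\overline C=C$. ∎

### 4.3. The equivalence with the KV equations

*Proof of the bijections in Theorem 4.1.* By Propositions 3.2 and 3.3, a v-small group-like pair is uniquely of the form
$$V=e^{b+uD},\qquad C=e^{\frac12\operatorname{tr}f(x)},$$
with $b\in\mathfrak{tr}_2$, $D\in\mathfrak{tder}_2$ and $f\in s^2\mathbb Q[[s]]$. Put $F=e^D$.

By (2) and (4), $V^*=e^{b-\operatorname{div}D-uD}$. So (U) says $b=\frac12\operatorname{div}D$, which is the stated formula for $V$.

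By (3), conjugation by $V$ acts as $F$ on series in $x=a_{10}$ and $y=a_{20}$. By Proposition 3.3, (R4) therefore says $F(x+y)=z$.

By (2), $g(t)=e^{t(b+uD)}e^{-t\,uD}$ satisfies $g'=g\cdot e^{tD}b$. Wheels commute, so when $b=\frac12\operatorname{div}D$ we get $V=e^{j(F)/2}e^{uD}$. Given (U) and (R4), it follows that
$$VC^{(12)}=e^{j(F)/2}\,e^{uD}\,e^{\frac12\operatorname{tr}f(x+y)}=e^{\frac12(j(F)+\operatorname{tr}f(z))}\,e^{uD}.$$
Next to the caps, $e^{uD}$ becomes $1$. Distinct exponentials of wheels remain distinct after capping, by Proposition 3.3 applied to the lowest term of their difference. Hence (C) says $j(F)=\tilde\delta f$.

Lastly, $\overline C=C$ says that $f$ is even. ∎

It remains to produce a KV solution with even Duflo function.

## 5. Existence

> **Section Summary.** The monodromy of a differential equation solves the first KV equation. Its Jacobian is a beta integral, whose evaluation gives the second. Linear algebra then makes the solution rational and its Duflo function even.

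Until Section 5.4 we work over $\mathbb C$.

### 5.1. The Jacobian as a log-determinant

For a square matrix $M$ over $\mathrm{Ass}_2$ whose constant term is the identity, put
$$L(M)=\sum_i\operatorname{tr}(\log M)_{ii}\in\mathfrak{tr}_2.$$
Traces kill commutators, so the Campbell–Hausdorff formula gives $L(MN)=L(M)+L(N)$. Also $L(1+gh)=L(1+hg)$, and $L$ vanishes on $\exp\mathfrak{lie}_2$.

For an automorphism $G$ of $\mathfrak{lie}_2$ with $G(x_i)=x_i+(\text{higher terms})$, let $J(G)$ be the matrix $(\partial_kG(x_i))_{ik}$.

**Lemma 5.1.** *The formula $j(G)=L(J(G))$ extends $j$ to all such automorphisms. It does not depend on the linear basis of generators, and*
$$j(GH)=j(G)+G\,j(H).\tag{5}$$

*Proof.* Applying $G$ to $H(x_i)=\sum_kJ(H)_{ik}x_k$ gives $J(GH)=G(J(H))\,J(G)$. Hence $L\circ J$ satisfies (5). A linear change of generators conjugates $J$ by a constant matrix.

For $D\in\mathfrak{tder}_2$, the derivative of $L(J(e^{tD}))$ at $t=0$ is $\sum_k\operatorname{tr}(x_k\partial_k\ell_k-\ell_k)=\operatorname{div}D$. By (5), its derivative at $t$ is $e^{tD}\operatorname{div}D$. Integrating recovers the definition of $j(e^D)$. ∎

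### 5.2. A noncommutative beta integral

Let $A,B$ be free generators of $\mathrm{Ass}_2$ of degree $1$, and consider
$$\Psi'(t)=\Psi(t)\Big(\frac At+\frac B{t-1}\Big).\tag{6}$$
All analytic statements are meant coefficient by coefficient. There are unique local solutions
$$\Psi_0=t^Ah_0(t),\qquad\Psi_1=(1-t)^Bh_1(t),\qquad\Psi_\infty=t^{A+B}h_\infty(t),$$
with $h_p$ holomorphic near $p$ and $h_p(p)=1$. This is Frobenius's method, which applies because the residues are nilpotent in each truncation by degree. By uniqueness $\Delta\Psi_p=\Psi_p\otimes\Psi_p$, so these solutions take values in $\exp\mathfrak{lie}_2$. On $(0,1)$ we have $\Psi_1=\Theta\Psi_0$ for a constant $\Theta\in\exp\mathfrak{lie}_2$.

For a series $s$ without constant term, put
$$\gamma(s)=-\sum_{k\ge1}L\Big(1+\frac sk\Big)=\sum_{m\ge2}\frac{\zeta(m)}m\operatorname{tr}(-s)^m .$$
This is $\operatorname{tr}\log\Gamma(1+s)$ when $s$ is a Lie series, which is the only case we use.

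**Proposition 5.2.** $\;L\big(1+(\partial_B\Theta)B\big)=\gamma(A)+\gamma(B)-\gamma(A+B)$.

*Proof.* Write $\Psi=\Psi_1$. Its coefficients grow at most like powers of a logarithm at $0$ and $1$. For $n\ge0$ define the series
$$M_n=\Big(\int_0^1t^n\,\Psi\,dt\Big)(n+1+A+B),$$
which has constant term $1$.

*The initial value.* Let $\Pi$ delete all words ending in $A$. By (6), $(\Pi\Psi)'=\Psi B/(t-1)$, and so
$$(t\Psi-\Pi\Psi)'=\Psi\,(1+A+B).$$
As $t\to1$, the function $t\Psi-\Pi\Psi$ tends to $0$, because $\Psi-(1-t)^B\to0$. As $t\to0$ it tends to $-\Pi\Theta$, because $\Psi-\Theta t^A\to0$. Hence
$$M_0=\Pi\Theta=1+(\partial_B\Theta)B.$$

*The recursion.* For $n\ge1$, (6) gives
$$\big(t^n(1-t)\Psi\big)'=t^{n-1}\Psi\,(n+A)-t^n\Psi\,(n+1+A+B).$$
The boundary terms vanish, so $M_n=M_{n-1}(n+A+B)^{-1}(n+A)$. Therefore
$$L(M_0)=L(M_n)+\sum_{k=1}^n\Big[L\Big(1+\frac{A+B}k\Big)-L\Big(1+\frac Ak\Big)\Big].\tag{7}$$

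*The limit.* Let $N_n$ be $M_n$ at $A=0$. There $\Psi=(1-t)^B$ and $N_0=1$, so (7) gives $L(N_n)\to\gamma(B)$.

For any small $\varepsilon>0$, each coefficient of $\Psi$ is $O(t^{-1/2}(1-t)^{-\varepsilon})$ on $(0,1)$. The coefficient of a word containing $A$ is $O(t^{-1/2}(1-t)^{1/2})$. Moreover,
$$\int_0^1t^{n-1/2}(1-t)^\alpha\,dt=O(n^{-1-\alpha})\qquad(\alpha>-1).$$
So the coefficients of $M_n$ are $O(n^\varepsilon)$, and those of $M_n-N_n$ are $O(n^{-1/2})$. Each coefficient of $L(M)$ is a fixed polynomial in the coefficients of $M$. Taking $\varepsilon$ small enough for that polynomial gives $L(M_n)-L(N_n)\to0$. Now let $n\to\infty$ in (7). ∎

### 5.3. A complex solution

**Proposition 5.3.** *The equations (KV) have a solution over $\mathbb C$.*

*Proof.* Put $\kappa=1/(2\pi i)$, $A=\kappa(x+y)$ and $B=-\kappa y$, so that $A+B=\kappa x$.

Continuing $\Psi_0$ counterclockwise around $0$ multiplies it on the left by $e^{x+y}$. Continuing it counterclockwise around $1$ multiplies it on the left by $e^{-y'}$, where $y'=\Theta^{-1}y\Theta$. The composite loop is freely homotopic to a large circle, along which $\Psi_\infty$ is multiplied by $e^x$. Hence
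$$e^{x+y}e^{-y'}=e^{x'},$$
where $x'$ is conjugate to $x$ by an element of $\exp\mathfrak{lie}_2$. So $G\colon x\mapsto x',\ y\mapsto y'$ lies in $\mathrm{TAut}_2$ and satisfies $G(z)=x+y$.

To find $j(G)$, let $K$ be the automorphism $x+y\mapsto z$, $y\mapsto y$, and put $H=GK$. Then $H$ fixes $A$ and sends $B$ to $\Theta^{-1}B\Theta$. In the basis $A,B$, the matrix $J(H)$ is triangular with diagonal entries $1$ and $\Theta^{-1}(1+B\,\partial_B\Theta)$. Proposition 5.2 gives
$$j(H)=\gamma(\kappa(x+y))+\gamma(-\kappa y)-\gamma(\kappa x).$$

In the basis $x,y$, the matrix $J(K)$ is triangular with diagonal entries $\partial_xz$ and $1$. Put $q(s)=(e^s-1)/s$. Applying $\partial_x$ to $e^z=e^xe^y$ gives $q(z)\,\partial_xz=q(x)$. Thus $j(K)=L(q(x))-L(q(z))$, and
$$G\,j(K)=L(q(x))-L(q(x+y)).$$

Euler's product $q(s)=e^{s/2}\prod_{k\ge1}(1-\kappa^2s^2/k^2)$ gives $L(q(s))=-\gamma(\kappa s)-\gamma(-\kappa s)$ for a Lie series $s$. By (5),
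$$j(G)=j(H)-G\,j(K)=\gamma(-\kappa x)+\gamma(-\kappa y)-\gamma(-\kappa(x+y)).$$
Put $F=G^{-1}$. Then $F(x+y)=z$, and $j(F)=-F\,j(G)=\tilde\delta f$ with
$$f(s)=-\sum_{m\ge2}\frac{\zeta(m)}m(\kappa s)^m.\qquad∎$$

### 5.4. A rational solution with even Duflo function

Let $E$ be the derivation that multiplies by the degree. For $F=e^D\in\mathrm{TAut}_2$ put
$$U=FEF^{-1}-E=(e^{\operatorname{ad}D}-1)E\in\mathfrak{tder}_2.$$
The degree $d$ part of $U$ is $-dD_d$ plus brackets of lower parts of $D$. So $F\mapsto U$ is a bijection from $\mathrm{TAut}_2$ to $\mathfrak{tder}_2$, over $\mathbb Q$ and over $\mathbb C$.

**Lemma 5.4.** *The equations (KV) are equivalent to*
$$(E+U)z=z,\qquad\operatorname{div}U=-\tilde\delta\big(sf'(s)\big).\tag{8}$$

*Proof.* The first equation says that $F^{-1}z$ is homogeneous of degree $1$, that is, $F^{-1}z=x+y$. Assume this.

Differentiate $j(e^{tE}Fe^{-tE})=e^{tE}j(F)$ at $t=0$. Since $EF-FE=-UF$, equation (5) gives
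$$\operatorname{div}U=-(E+U)\,j(F).$$
On the other hand, $U$ kills $\operatorname{tr}f(x)$ and $\operatorname{tr}f(y)$, and $(E+U)z=z$. Hence $(E+U)\tilde\delta f=\tilde\delta(sf')$. As $E+U=FEF^{-1}$ is invertible on $\mathfrak{tr}_2$, the second equation of (8) is equivalent to $j(F)=\tilde\delta f$. ∎

*Proof of existence in Theorem 4.1.* The system (8) is affine-linear in $(U,f)$, with rational coefficients. Apply a $\mathbb Q$-linear map $\mathbb C\to\mathbb Q$ fixing $1$ to the coefficients of the complex solution. The result is a rational solution.

The involution $\theta\colon x\mapsto-y,\ y\mapsto-x$ commutes with $E$, sends $z$ to $-z$, and satisfies $\operatorname{div}(\theta U\theta)=\theta\operatorname{div}U$. So $(\theta U\theta,f(-s))$ also solves (8). The average of the two solutions is a rational solution with $f$ even. By Section 4.3, it gives expansions of both $wTF^o$ and $wTF$. ∎

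## 6. Odds and Ends: Caps in the Orientable Theory

For $wTF^o$ we imposed wenjugation on foams without caps, and disc unzip at the positive vertex. These are the instances that enter the proof in [BND], although the restriction is not stated there. It is needed if all KV solutions are to occur.

Indeed, a cap is its own wenjugate, so wenjugation of capped foams adds exactly the equation $\overline C=C$. A cap at the initial end of a strand has value $S(C)=\overline C$. So disc unzip at $Y'$ becomes, after taking adjoints, equation (C) for $\overline C$. This says $\tilde\delta f=\tilde\delta(f(-s))$. The map $\tilde\delta$ is injective, since $\operatorname{tr}(x^k+y^k-(x+y)^k)\neq0$ for $k\ge2$, so again the condition is that $f$ is even.

Thus, if either extra operation is imposed, the proof above classifies the expansions of $wTF^o$ by the KV solutions with even Duflo function. These form a proper subset. The cubic coefficient of $f$ in Proposition 5.3 is nonzero and imaginary, so the map $\mathbb C\to\mathbb Q$ can be chosen not to kill it.

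For $wTF$ there is no such choice to make, because TV and CW reduce one disc unzip to the other.

## 7. Glossary of Notation

| Symbol | Meaning | Section |
|---|---|---|
| $\gamma$, $\Theta$, $\Psi_p$ | log-Gamma series, connection constant, local solutions | 5.2 |
| $\tilde\delta$, $\operatorname{div}$, $j$, $f$, $z$ | ingredients of (KV) | 2.3 |
| $\sigma_{ij}$, $Y$, $Y'$ | crossing and vertices | 2.1 |
| $\mathcal A$, $a_{ij}$ | arrow diagrams, an arrow | 2.2 |
| $C$, $R$, $V$, $W$ | values of cap, crossing, vertex, wen | 2.2 |
| $J$, $L$ | Jacobian matrix, log-determinant | 5.1 |
| $l$, $u$ | trees with head first, head last | 3.2 |
| $w(\cdot)$, $\langle\ell\rangle_q$ | wheel, tree | 3.1 |
| $\overline T$, $T^*$ | wenjugate, adjoint | 2.2 |
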